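# Quantum Transport Through Nonseparable Hardwall Constrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high energy behaviour of all transmission eigenvalues of a hardwall constriction, in any dimension and without assuming separability, symmetry or slow variation. The billiard in the narrowest cross-section may be chaotic. If $k_j^2$ are its Dirichlet eigenvalues, then the $j$th largest transmission eigenvalue at wavenumber $k$ is $1/(1+e^{2\pi(k_j-k)/\bar\gamma})+o(1)$, uniformly in $j$. Here $\bar\gamma$ is the mean Lyapunov exponent transverse to the transition state. In three or more dimensions we assume that the periodic orbits of this billiard have measure zero. The error is small enough in $\ell^1$ to give a two-term Weyl law for the cumulative reaction probability and the leading term of the shot noise.

## 1 Introduction

Many transport processes, from the isomerization of a molecule to the current through a point contact, are controlled by a bottleneck. Transition state theory computes the classical rate from the flux through a dividing surface that no trajectory recrosses. This surface is spanned by an unstable invariant subsystem, the transition state [2]. The quantum counterpart of the flux is the cumulative reaction probability, or Landauer conductance, $N=\sum_jT_j$. The numbers $T_j\in[0,1]$ are the transmission eigenvalues.

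Hales and Waalkens [1] studied entropic barriers, where the bottleneck is formed by hard walls. For hyperboloidal walls in two and three dimensions they separated the variables and assigned to each mode Kemble's semiclassical tunnelling probability [3]. Neglecting tunnelling, they identified $N$ with the number of states of the billiard in the narrowest cross-section, and they compared it numerically with Weyl's formula. Nonseparable constrictions were left open.

In this paper we remove the separability assumption and treat the exact Schrödinger equation, tunnelling included. The modes then couple and have no individual tunnel integrals. We show that the transmission eigenvalues, once ordered by size, nevertheless obey a Kemble formula with a single classical constant.

Sec. 2 states the problem and the result. In Sec. 3 complex scaling takes the place of the separation of variables. Sec. 4 treats the classical system, and the quantum transmission is computed in Sec. 5. Sec. 6 contains conclusions and open problems.

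## 2 The transmission problem

Let $\Omega\subset\mathbb R_x\times\mathbb R^n_y$, $n\ge1$, be a domain with smooth boundary, the *wall*. For small $|x|$ its cross-sections are assumed to be bounded, connected, smooth domains depending smoothly on $x$. The section $\omega$ at $x=0$ is the *waist*, and $\Omega_\pm=\Omega\cap\{\pm x>0\}$.

We call $\Omega$ *expanding* if there is a smooth vector field $V$ on $\overline\Omega$, tangent to the wall and with bounded derivatives of every positive order, such that for some $\delta,c>0$

$$V=x\partial_x+x^2\beta(x,y)\cdot\nabla_y\qquad\text{for }|x|\le\delta,\tag{1}$$

$$p\cdot V'p\ge c\big(p_x^2+\min(x^2,1)|p_y|^2\big)\qquad\text{on }\overline\Omega,\text{ for all }p.\tag{2}$$

Here $V'$ is the Jacobian matrix. The next proposition, proved in Sec. 4.1, shows that this class is large.

**Proposition 1.** *The following constrictions are expanding.*

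*(a) Convex hourglasses with conical ends. These are domains $\{\varphi<0\}$ with nonempty bounded sections, where $\nabla_y^2\varphi>0$ and $-\partial_x\varphi/x$ is smooth and positive on the wall. Conical ends means that, in the variables $(1/|x|,y/|x|)$, each end is bounded and its wall extends smoothly and transversally to $1/|x|=0$.*

*(b) The domains $\{y\in(1+x^2/\tilde a^2)^{1/2}\omega\}$, for any bounded smooth domain $\omega$ and any $\tilde a>\max_{\bar\omega}|y|$.*

Class (a) contains all hyperboloids. Class (b) allows any waist, for example a smooth billiard with holes.

We consider $-\Delta u=k^2u$ with $u=0$ on the wall. For $\varepsilon>0$, solve $-\Delta u=(k^2+i\varepsilon)u$ in $H^1(\Omega_\pm)$ with prescribed values on $\omega$. The map $u|_\omega\mapsto\mp\partial_xu|_\omega$ has a limit $\Lambda_\pm$ as $\varepsilon\downarrow0$ when $k$ is large (Lemma 3). This is the outgoing Dirichlet-to-Neumann map.

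Let $P$ be the Dirichlet Laplacian of $\omega$, with eigenvalues $k_1^2\le k_2^2\le\dots$. On $L^2(\omega)$ put

$$W=|P-k^2-ik|^{1/2},\qquad L_\pm=W^{-1/2}\Lambda_\pm W^{-1/2}=A_\pm-iB_\pm ,$$

with $A_\pm$ and $B_\pm$ self-adjoint. The outgoing wave with boundary value $W^{-1/2}f$ carries the flux $\langle B_\pm f,f\rangle\ge0$. Incoming waves are complex conjugates of outgoing ones.

A wave incident from the left with datum $h$ produces a transmitted wave with datum $f$ and a reflected wave with datum $f-h$. Matching normal derivatives gives the first equation below. Pairing it with $f$ gives the second, which expresses conservation of flux:

$$(L_++L_-)f=-2iB_-h,\qquad \|B_+^{1/2}f\|^2+\|B_-^{1/2}(f-h)\|^2=\|B_-^{1/2}h\|^2.\tag{3}$$

We therefore define the flux-normalized transmission operator in the standard way [4]:

$$\mathsf t=2B_+^{1/2}(L_++L_-)^{-1}B_-^{1/2},\qquad \mathcal T=\mathsf t^*\mathsf t .$$

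The eigenvalues of $\mathcal T$ are $1\ge T_1(k)\ge T_2(k)\ge\dots$, and $N(k)=\operatorname{Tr}\mathcal T$.

Let $N_\omega(k)=\#\{j:k_j\le k\}$, and let $v_n$ be the volume of the unit ball in $\mathbb R^n$. We use two forms of Weyl's law. One always has $N_\omega(k)=(2\pi)^{-n}v_n|\omega|k^n+O(k^{n-1})$ [5]. If $n\ge2$ and

> (NP) the periodic billiard orbits in $\omega$ have Liouville measure zero,

then by [6]

$$N_\omega(k)=\frac{v_n|\omega|}{(2\pi)^n}k^n-\frac{v_{n-1}|\partial\omega|}{4(2\pi)^{n-1}}k^{n-1}+o(k^{n-1}).\tag{4}$$

Condition (NP) holds for convex analytic domains such as ellipses [7], and Ivrii conjectured that it always holds. The planar case of the conjecture, which would make (NP) automatic in 3D, is the subject of the recent preprint [8]. We do not use that work.

Finally let

$$\nu=\frac{nv_n|\omega|}{(2\pi)^n}k^{n-1},\qquad F(e)=\frac1{1+\exp(-2\pi e)} .$$

Let $\bar\gamma>0$ be the Liouville average, over unit speed billiard orbits in $\omega$, of the Lyapunov exponent in the $x$ direction (Sec. 4.2).

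**Theorem.** *For every expanding constriction, $N(k)=N_\omega(k)+O(k^{n-1})$. If $n=1$, or if $n\ge2$ and (NP) holds, then as $k\to\infty$*

$$\sup_j\Big|T_j(k)-F\Big(\frac{k-k_j}{\bar\gamma}\Big)\Big|\to0,\qquad \sum_j\Big|T_j(k)-F\Big(\frac{k-k_j}{\bar\gamma}\Big)\Big|=o(k^{n-1}).\tag{5}$$

The index of $T_j$ is its rank. It does not refer to the $j$th mode of the waist.

**Corollary.** *If $n\ge2$ and (NP) holds, then $N(k)$ has the expansion (4). In 3D,*

$$N(k)=\frac{|\omega|}{4\pi}k^2-\frac{|\partial\omega|}{4\pi}k+o(k).$$

*Moreover, for $0<\vartheta_1<\vartheta_2<1$,*

$$\#\{j:\vartheta_1<T_j<\vartheta_2\}\sim\frac{\bar\gamma\nu}{2\pi}\int_{\vartheta_1}^{\vartheta_2}\frac{dT}{T(1-T)},\qquad \sum_jT_j(1-T_j)\sim\frac{\bar\gamma\nu}{2\pi}.$$

The last sum is the shot noise, so the Fano factor is asymptotic to $n\bar\gamma/(2\pi k)$.

Separable constrictions were treated in [9, 10, 11] and [1], and a finite size correction to the leading (Sharvin) term was proposed in [10]. Kemble-type formulas are also known for adiabatic constrictions [12] and quadratic saddles [13], and rigorously for one-dimensional barriers [14].

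The closest nonseparable results are Creagh's operator formula [15] and the quantum normal form [2, 16]. These are formal semiclassical expansions for smooth Hamiltonians near a saddle equilibrium, and they do not cover hard walls. Rigorous work on normally hyperbolic trapping [17] concerns resolvents and resonances on manifolds without boundary. For hourglass domains, Christiansen and Datchev [18] proved resolvent bounds and wave decay. We know of no earlier version of (5), and no earlier proof of the Corollary, for nonseparable walls. The density $1/T(1-T)$ also occurs, with a different prefactor, in the Landau–Widom theorem [19].

The proof borrows several tools. They are finite order complex scaling in the manner of Jensen, Mourre and Perry [20], a test function modelled on Kaplan's for parabolic equations [21], the parabolic equation and lens transformation of Gaussian beam theory [22, 23], and the index of a pair of projections [24].

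## 3 Complex scaling of the Schrödinger equation

We work in $\Omega_+$; the other side is identical. Throughout, $k$ is large, $0\le\varepsilon\le1$, and constants do not depend on $k$ or $\varepsilon$. We write $(f,g)=\int fg$ and $\langle f,g\rangle=(f,\bar g)$.

### 3.1 The scaled form

Let $(s,y)$ label the point reached from $(0,y)$ in time $s$ along the field $V/x$. After shrinking $\delta$, these are coordinates on a collar $[0,2\delta]\times\bar\omega$, in which $s=x$ and $V=s\partial_s$. From now on $\beta=\beta(0,y)$ and

$$Q=\tfrac12(\beta'+\beta'^T)-\beta\beta^T .$$

By (1),

$$p\cdot V'p=(p_x+x\beta\cdot p_y)^2+x^2p_y\cdot Qp_y+O(x^2|p_x||p_y|+|x|^3|p_y|^2).\tag{6}$$

So near the waist, (2) is equivalent to $Q>0$ on $\bar\omega$. The Cartesian transverse coordinate is $y+\frac12s^2\beta+O(s^3)$. In terms of the momenta $(\sigma,\eta)$ conjugate to $(s,y)$, this gives

$$|p|^2=\sigma^2-2s\sigma\,\beta\cdot\eta+|\eta|^2-s^2\eta\cdot Q\eta+O(s^2|\sigma||\eta|+s^3|\eta|^2).\tag{7}$$

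We multiply all functions by a fixed smooth positive weight, so that the volume element $dm$ becomes $ds\,dy$ in the collar. The weight is $1+O(s^2)$ there and $1$ outside a compact set. Let $\mathcal H$ be the space of restrictions of $H^1_0(\Omega)$ to $\Omega_+$, and let $\mathcal H_0=H^1_0(\Omega_+)$. Let $q_1$ be the symmetric bilinear form of $-\Delta-k^2-i\varepsilon$ on $\mathcal H$. Put

$$\rho=\min(x,\delta),\qquad [u]=|\partial_xu|+\rho|\nabla u|+|u| .$$

In the collar, $[u]$ is comparable to $|u_s|+s|\nabla_yu|+|u|$.

For real $\zeta$ near $1$, let $\Psi_\zeta$ be the flow of $V$ at time $\log\zeta$, and let $\zeta j_\zeta$ be its Jacobian with respect to $dm$. Put $U_\zeta u=j_\zeta^{1/2}\,u\circ\Psi_\zeta$, which equals $u(\zeta s,y)$ for $s\le\delta$. Define $q_\zeta(U_\zeta u,U_\zeta v)=q_1(u,v)$. Then

$$q_\zeta(u,v)=\zeta\int\big(h_\zeta(u,v)-(k^2+i\varepsilon)uv\big)\,dm ,\tag{8}$$

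where $h_\zeta$ is a symmetric form in $(u,\nabla u)$ and $(v,\nabla v)$ with real coefficients. For $s\le\delta$, (7) gives

$$\begin{aligned}h_\zeta(u,v)={}&\zeta^{-2}u_sv_s-s\,(u_s\,\beta\cdot\nabla_yv+v_s\,\beta\cdot\nabla_yu)+\nabla_yu\cdot\nabla_yv\\&-\zeta^2s^2\,\nabla_yu\cdot Q\nabla_yv+O\big(s[u][v]+[u]|v|+|u|[v]\big).\end{aligned}\tag{9}$$

On all of $\Omega_+$ we have

$$|\partial_\zeta^jh_\zeta(u,v)|\le C_j[u][v]\quad(j\ge1),\qquad \partial_\zeta h_\zeta(u,\bar u)|_{\zeta=1}\le-c[u]^2+C|u|^2,\tag{10}$$

$$|\partial_\zeta^6(\zeta^2h_\zeta)(u,v)|\le C\rho^2[u][v].\tag{11}$$

The second inequality in (10) follows from (2), because the principal part of its left side is $-2\operatorname{Re}\nabla u\cdot V'\nabla\bar u$. For (11), note that in the collar each coefficient of $\zeta^2h_\zeta$ has the form $\zeta^ia(\zeta s,y)$ with $0\le i\le2$. Its sixth derivative is therefore $O(s^4)$.

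For complex $\zeta=\xi+i\theta$ we define

$$\zeta^2h_\zeta=\sum_{j=0}^5\frac{(i\theta)^j}{j!}\,\partial_\xi^j(\xi^2h_\xi),\tag{12}$$

and we define $q_\zeta$ by (8). Formula (9) persists, since its main part times $\zeta^2$ is a polynomial of degree four. For real $r$ near $1$,

$$q_{r\zeta}(U_ru,U_rv)=q_\zeta(u,v),\qquad |\partial_{\bar\zeta}q_\zeta(u,v)|\le C|\theta|^5\,\|\rho[u]\|\,\|\rho[v]\| .\tag{13}$$

Fix a cutoff $\chi(s)$ that equals $1$ for $s\le\delta/2$ and $0$ for $s\ge\delta$. We use the norms

$$\|u\|_*^2=\|[u]\|^2+k^2\|\rho u\|^2,\qquad \|u\|_{\mathcal H}^2=\|u\|_*^2+\big\||P-k^2|^{1/2}\chi u\big\|^2 .$$

By (9), $q_\zeta$ is bounded in the second norm, uniformly in $k$. The identity $\int|\chi u|^2=-\int s\,\partial_s|\chi u|^2$ gives

$$k\|u\|^2\le C\|u\|_*^2.\tag{14}$$

The normalized trace $\operatorname{tr}u=W^{1/2}u|_\omega$ satisfies $\|\operatorname{tr}u\|^2\le2\|W\chi u\|\,\|\partial_s(\chi u)\|\le C\|u\|^2_{\mathcal H}$. It has the uniformly bounded right inverse $f\mapsto\chi e^{-sW}W^{-1/2}f$, because $W^2\ge k$ and $P^{1/2}\le k+W$.

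**Lemma 2.** *There is $\theta_0>0$ such that, for $\zeta=1+i\theta$ with $0<\theta\le\theta_0$, the form $q_\zeta$ is invertible on $\mathcal H_0$, with inverse of norm at most $C/\theta$.*

*Proof.* Let $S=\operatorname{sgn}(P-k^2)$. For $u\in\mathcal H$ and small $\theta_0$,

$$\begin{aligned}-\operatorname{Im}\zeta^{-1}q_\zeta(u,\bar u)&\ge\theta\big(c\|[u]\|^2-C\|u\|^2\big),\\ -\operatorname{Re}\zeta^{-1}q_\zeta(u,\rho^2\bar u)&\ge k^2\|\rho u\|^2-C\|[u]\|^2,\\ \operatorname{Re}\zeta^{-1}q_\zeta(u,\chi^2S\bar u)&\ge\big\||P-k^2|^{1/2}\chi u\big\|^2-C\|u\|_*^2 .\end{aligned}\tag{15}$$

The first line follows from (10), the second from $|h_\zeta(u,\rho^2\bar u)|\le C[u]^2$, and the third from (9). The operator $S$ commutes with $s$, $\partial_s$ and $P$. Hence all three test functions have norm at most $C\|u\|_{\mathcal H}$, and they lie in $\mathcal H_0$ if $u$ does.

Divide the first line by $\theta$, and add a small multiple of the second and a still smaller multiple of the third. The right side is at least $c\|u\|^2_{\mathcal H}-C\|u\|^2$, and (14) absorbs the last term. This gives the lower bound. Surjectivity follows because $q_\zeta$ is symmetric. ∎

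### 3.2 The Dirichlet-to-Neumann map

Let $u_f\in\mathcal H$ have trace $f$ and satisfy $q_\zeta(u_f,\cdot)=0$ on $\mathcal H_0$. Then $\|u_f\|_{\mathcal H}\le C\theta^{-1}\|f\|$. Define $L_{\zeta,\varepsilon}$ by

$$(L_{\zeta,\varepsilon}f,\operatorname{tr}v)=q_\zeta(u_f,v),\qquad v\in\mathcal H .$$

For $\varepsilon>0$ this operator is defined and continuous down to $\zeta=1$, where it is the normalized physical Dirichlet-to-Neumann map.

**Lemma 3.** *The norm limit $L_+=\lim_{\varepsilon\downarrow0}L_{1,\varepsilon}$ exists and is continuous in $k$, and $\|L_+-L_{1+i\theta,0}\|\le C\theta/k$. Moreover, let $R_\varepsilon$ be the Dirichlet resolvent of $\Omega_+$ at $k^2+i\varepsilon$. If $G_1,G_2$ are supported in $0<s<\delta/2$, then*

$$|(R_\varepsilon G_1,G_2)|\le C\|G_1\|_{H^6}\|G_2\|_{H^6}.\tag{16}$$

*Proof.* The gradient of $\rho$ is $ds$ for $s<\delta$ and zero beyond. Hence, by (14),

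$$|q_\zeta(\rho u,v)-q_\zeta(u,\rho v)|\le C\int\big(|u|[v]+[u]|v|\big)\le Ck^{-1/2}\|u\|_{\mathcal H}\|v\|_{\mathcal H}.$$

Since $q_\zeta(u_f,\rho v)=0$, Lemma 2 applied to $\rho u_f$ gives $\|\rho[u_f]\|\le C\theta^{-2}k^{-1/2}\|f\|$. By (13),

$$|(\partial_{\bar\zeta}L_{\zeta,\varepsilon}f,g)|=|(\partial_{\bar\zeta}q_\zeta)(u_f,u_g)|\le C\theta k^{-1}\|f\|\|g\| .$$

The map $U_r$ preserves traces, so (13) also gives $L_{r\zeta,\varepsilon}=L_{\zeta,\varepsilon}$. Thus $(\zeta\partial_\zeta+\bar\zeta\partial_{\bar\zeta})L_{\zeta,\varepsilon}=0$, and the bound holds for $\partial_\theta L_{\zeta,\varepsilon}$ as well. Integrating in $\theta$,

$$\|L_{1,\varepsilon}-L_{1+i\theta,\varepsilon}\|\le C\theta/k .$$

For fixed $\theta>0$, the operator $L_{1+i\theta,\varepsilon}$ is continuous in $(k,\varepsilon)$ up to $\varepsilon=0$. As $\theta$ is arbitrarily small, the first claims follow.

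For (16), extend $\xi G_i(\xi s,y)$ to functions $G_{i,\zeta}$ by the Taylor formula in (12). Solve $q_\zeta(w_\zeta,\cdot)=(G_{1,\zeta},\cdot)$ in $\mathcal H_0$. The number $(w_\zeta,G_{2,\zeta})$ is again invariant under $\zeta\mapsto r\zeta$. Its $\bar\zeta$ derivative is $O(\theta^3)\|G_1\|_{H^6}\|G_2\|_{H^6}$ by (13) and Lemma 2. Integrate from $\theta_0$ to $0$. ∎

From now on $\zeta=1+i\theta_0$, and $\varepsilon=0$ unless stated otherwise. Put

$$\mathcal E=\frac{k^2-P}{2k},\qquad \Lambda_0=(P-k^2-ik)^{1/2},\qquad L_0=\Lambda_0W^{-1},\qquad d=k^{1/2}W^{-1}+k^{-1/2},$$

with the principal square root. Then $d=|2\mathcal E+i|^{-1/2}+k^{-1/2}$. The unitary operator $L_0$ is a function of $\mathcal E$. It equals $-i+O(1/\mathcal E)$ as $\mathcal E\to+\infty$, and $1+O(1/|\mathcal E|)$ as $\mathcal E\to-\infty$.

**Proposition 4.** *We have $L_\pm=L_0+dK_\pm d$ with $\|K_\pm\|\le C$, and $-\operatorname{Im}(\zeta^{-1}L_\pm)\ge c>0$.*

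*Proof.* Put $u^0_f=\chi e^{-\zeta s\Lambda_0}W^{-1/2}f$. Since $\operatorname{Re}\zeta\Lambda_0\ge cW$, the spectral theorem gives

$$k^{1/2}\big(\|u_f^0\|+\|s[u_f^0]\|\big)+\|s\nabla_yu_f^0\|+k^{-1/2}\big(\|[u_f^0]\|+\|\nabla_yu_f^0\|\big)\le C\|df\|.\tag{17}$$

In the collar write $q_\zeta=q^0+r$, where $q^0(u,v)=\int\big(\zeta^{-1}(u_s,v_s)+\zeta(\Lambda_0^2u,v)\big)ds$. Integration by parts gives

$$q^0(u^0_f,v)=(L_0f,\operatorname{tr}v)+O(e^{-c\sqrt k})\|f\|\|v\|_{\mathcal H}.$$

The form $r$ consists of $ik\zeta\int uv$ and of the terms in (9) containing $\beta$, $Q$ or the remainder. We claim

$$|r(u_f^0,u_g^0)|\le C\|df\|\|dg\|,\qquad |r(u^0_f,v)|\le C\|df\|\|v\|_{\mathcal H}.$$

Both bounds follow term by term from (14) and (17), with one exception in the second. For that term we first integrate by parts in $y$ and in $s$:

$$\int s\,\partial_su^0_f\;\beta\cdot\nabla_yv=\int\operatorname{div}_y(\beta u^0_f)\,(sv_s+v).$$

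Now (14) and (17) apply to it too.

Lemma 2 then gives $\|u_f-u_f^0\|_{\mathcal H}\le C\|df\|$. Therefore

$$(L_{\zeta,0}f,g)=q_\zeta(u^0_f,u^0_g)+q_\zeta(u_f-u^0_f,u^0_g)=(L_0f,g)+O(\|df\|\|dg\|).$$

The first claim follows from Lemma 3, because $d^2\ge1/k$.

For the second claim, let $I=-\operatorname{Im}\zeta^{-1}\langle L_{\zeta,0}f,f\rangle$. The argument of $L_0$ lies in $[-\pi/2,0]$, so the estimate just proved gives $I\ge c\|f\|^2-C\|df\|^2$. On the other hand, $q_\zeta(u_f,\rho^2\bar u_f)=0$. The first two lines of (15), with (14), then give

$$I\ge c\|u_f\|_*^2\ge c'k^{1/2}\|W^{-1/2}f\|^2\ge c'\|k^{1/2}W^{-1}f\|^2 .$$

A convex combination of the two bounds yields $I\ge c\|f\|^2$ for large $k$. Lemma 3 transfers this to $L_+$. ∎

In particular $(L_++L_-)^{-1}$ is uniformly bounded.

**Lemma 5.** *There is $C$ such that, for every $M$ and all $j\ge k^n$, one has $T_j\le C_Mk^C(k^n/j)^M$.*

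*Proof.* It suffices to prove this for the eigenvalues of $B_+$. In the slab $0<s<1/k$, the Dirichlet problem for $q_1$ is coercive by Poincaré's inequality. Solve it with trace $f$ at $s=0$ and zero at $s=1/k$, and cut the solution off in $1/3\le ks\le2/3$. Call the result $\hat u_f$, and let $G_f$ be its residual in the Helmholtz equation. Then

$$(L_{1,\varepsilon}f,\bar f)=q_1(\hat u_f,\hat u_{\bar f})-(R_\varepsilon G_f,G_{\bar f}).$$

The first term on the right becomes real as $\varepsilon\downarrow0$. So (16) gives $\langle B_+f,f\rangle\le C\|G_f\|_{H^6}^2$.

Elliptic regularity on the scale $1/k$, up to the wall, gives $\|(k^{-1}\partial)^\alpha G_f\|\le C_\alpha k^C\|f\|$ for all $\alpha$. Cover the slab by $O(j)$ cells of diameter $O(h/k)$, where $h=(k^n/j)^{1/(n+1)}$. Require $G_f$ to be orthogonal on each cell to the polynomials of degree less than $M'$. This imposes at most $C_{M'}j$ linear conditions on $f$. Under them, Poincaré's inequality gives $\|G_f\|_{H^6}\le C_{M'}k^{C+6}h^{M'-6}\|f\|$. Take $M'$ large and apply the min–max principle. ∎

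## 4 The classical system

### 4.1 Construction of the vector field

*Proof of Proposition 1.* For (b), put $g=x(\tilde a^2+x^2)^{-1/2}$ and $V=x\partial_x+g^2y\cdot\nabla_y$. This field is tangent to the wall, and

$$p\cdot V'p=p_x^2+2gg'p_x\,y\cdot p_y+g^2|p_y|^2 .$$

On $\Omega$ we have $g'|y|\le\max_{\bar\omega}|y|/\tilde a<1$, which gives (2).

For (a) we add three tangent fields. We describe the first and third for $x\ge0$; the other side is the same.

*Near infinity.* Let $\mathbf n$ be the unit normal of the wall. On a conical end, $(x,y)\cdot\mathbf n$ is a symbol of order $0$. So there is a symbol $f_1$ of order $1$ such that $f=\frac12(x^2+|y|^2)+f_1$ has $\partial_{\mathbf n}f=0$ on the wall. Its Hessian is $1+O(1/x)$. Put $V_\infty=\chi_\infty(f)\nabla f$, where $\chi_\infty$ increases from $0$ to $1$ at large values of $f$. Then $p\cdot V_\infty'p\ge0$ everywhere. For some $R$, we have $p\cdot V'_\infty p\ge|p|^2/2$ when $x\ge R-1$.

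*Near the waist.* Extend $a=-\partial_x\varphi/(x|\nabla_y\varphi|^2)$ from the wall to a smooth positive function. Define $V_0$ by (1) on $|x|\le R$, with $\beta=ae^{M\varphi}\nabla_y\varphi$. Write $l=\eta\cdot\nabla_y\varphi$. On each cross-section,

$$\eta\cdot\beta'\eta-(\beta\cdot\eta)^2\ge ae^{M\varphi}\big(\eta\cdot\nabla_y^2\varphi\,\eta+(M-a)l^2+l\,\eta\cdot\nabla_y\log a\big).$$

This is positive definite for large $M$. By (6), $V_0$ satisfies (2) for $|x|\le2\delta$, with some $\delta>0$. Also the $yy$ block of $V_0'$ is positive definite for $0<|x|\le R$.

*In between.* For $x>0$ the wall is a graph $x=H(y)$, and the Hessian of $H$ is positive definite on $(\nabla H)^\perp$. Let $v(x)=\exp(-M_1/(x-\delta))$ for $x>\delta$, and $v=0$ otherwise. Put

$$V_1=v(x)\,\partial_x+v(H(y))\,|\nabla H|^{-2}\,\nabla H\cdot\nabla_y ,$$

where the second term is zero for $y\in\bar\omega$. This field is tangent to the wall and vanishes on $\overline\Omega_+$ for $x\le\delta$. Its Jacobian has no mixed block, and its $yy$ block is the form

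$$v(H)\Big(\frac{v'(H)}{v(H)}\frac{(\eta\cdot\nabla H)^2}{|\nabla H|^2}+\frac{\eta\cdot\nabla^2H\,\eta}{|\nabla H|^2}+(\eta\cdot\nabla H)\;\eta\cdot\nabla|\nabla H|^{-2}\Big).$$

For large $M_1$ this is nonnegative on $x\le R$, so $p\cdot V_1'p\ge v'(x)p_x^2$. Hence $V_0+C_1V_1$ satisfies (2) on $x\le R$ when $C_1$ is large. Cut this field off in $R-1\le x\le R$, and add a large multiple of $V_\infty$. ∎

### 4.2 Dividing surface and transition state

Since $V$ is tangent to the wall, $V\cdot p$ is unchanged by reflections. By (2) it is nondecreasing in free flight, and strictly increasing when $p_x\ne0$. It vanishes on $x=0$. So a trajectory that crosses the waist never returns to it, and $x=0$ is a dividing surface without recrossing. The flux through it is $v_n|\omega|k^n$, which is $(2\pi)^n$ times the leading term of (4).

The transition state $x=p_x=0$ is the billiard in $\omega$. Let $\mu$ be its normalized Liouville measure on $\omega\times S^{n-1}$. For almost every initial point $z$, the orbit $(y(t),\eta(t))$ exists for all times and has only transversal reflections, finitely many in bounded time [7]. Put

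$$b(t)=\beta\cdot\eta,\qquad \kappa(t)=\eta\cdot Q\eta\ge c .$$

By (7), the linearized transverse motion is $\dot s=\sigma-bs$, $\dot\sigma=\kappa s+b\sigma$. Both $s$ and $\sigma$ are continuous at reflections. The slope $m=\sigma/s$ solves

$$\dot m=\kappa+2bm-m^2 .$$

For small $\epsilon$ the interval $[\epsilon,1/\epsilon]$ is forward invariant. On it the flow contracts $\log m$ at the rate $\kappa/m+m\ge2\sqrt c$. So there is a unique solution $m_+$ that stays in this interval for all times. Reversing time gives a unique solution $m_-$ in $[-1/\epsilon,-\epsilon]$.

Put $\gamma=(m_+-m_-)/2$ and $m_0=(m_++m_-)/2$. They depend only on the current phase point, are Lipschitz in $t$, and satisfy

$$\dot\gamma=2(b-m_0)\gamma,\qquad \dot m_0=\kappa+2bm_0-m_0^2-\gamma^2.\tag{18}$$

Along the lines $\sigma=m_\pm s$ we get $\dot s/s=\pm\gamma-\dot\gamma/2\gamma$. These are therefore the unstable and stable directions, and the transverse Lyapunov exponent is the time average of $\gamma$. By Birkhoff's theorem,

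$$\bar\gamma=\int\gamma\,d\mu .$$

### 4.3 Hyperboloids

Consider the wall $\sum_iy_i^2/b_i^2-x^2/\tilde a^2=1$, and write $\{u,v\}=\sum_iu_iv_i/(\tilde a^2+b_i^2)$. The billiard has the classical integral $p_x^2-\{xp_y-p_xy,\,xp_y-p_xy\}$ associated with confocal quadrics [25]. This quadratic form in $(x,p_x)$ must vanish on the stable and unstable directions. Half the difference of the slopes of its null lines is

$$\gamma(y,\eta)=\frac{\big(\{y,\eta\}^2+\{\eta,\eta\}(1-\{y,y\})\big)^{1/2}}{1-\{y,y\}} .$$

For the 2D system of [1], where $b_1=1$ and $a^2=1+\tilde a^2$, this gives $\bar\gamma=\operatorname{artanh}(1/a)$.

## 5 Computation of the quantum transmission

### 5.1 Channels far from threshold

**Proposition 6.** *For all sufficiently large $R$ and $k$,*

$$\sum_{|j-N_\omega(k)|>Rk^{n-1}}\big|T_j-\mathbf 1_{j\le N_\omega(k)}\big|\le C\big(R^{-1}+k^{-1/2}\big)k^{n-1}.$$

*Proof.* Let $R_0\le R\le k$ with $R_0$ large. Let $\Pi_o$, $\Pi_w$, $\Pi_c$ be the spectral projections onto $\mathcal E>R$, $|\mathcal E|\le R$, $\mathcal E<-R$. Weyl's law gives $\operatorname{rank}\Pi_w\le CRk^{n-1}$. Also $\|d(1-\Pi_w)\|\le CR^{-1/2}$.

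*Closed channels.* Consider those $a$ for which $f=(L_++L_-)^{-1}B_-^{1/2}a$ lies in $\operatorname{Ran}\Pi_c$. They form a subspace of codimension at most $N_\omega(k)+CRk^{n-1}$. By Proposition 4, $\|B_\pm^{1/2}f\|\le CR^{-1/2}\|f\|$ and $c\|f\|^2\le|\langle a,B_-^{1/2}f\rangle|$. Hence $\|f\|\le CR^{-1/2}\|a\|$, and $\|\mathsf ta\|\le CR^{-1}\|a\|$.

*Open channels.* Consider those $h\in\operatorname{Ran}\Pi_o$ for which the solution $f$ of (3) has $\Pi_wf=0$. They form a subspace of dimension at least $N_\omega(k)-CRk^{n-1}$, on which $\langle B_-h,h\rangle\ge\frac12\|h\|^2$. By (3),

$$(L_++L_-)(f-h)=-(L_++L_-^*)h .$$

Pair this equation with $f-h\in\operatorname{Ran}(1-\Pi_w)$. Proposition 4 gives $\|f-h\|\le CR^{-1}\|h\|$. By flux conservation, $a=B_-^{1/2}h$ then satisfies $\|\mathsf ta\|^2\ge(1-CR^{-2})\|a\|^2$.

By the min–max principle, for $|j-N_\omega(k)|\ge C'k^{n-1}$,

$$\big|T_j-\mathbf 1_{j\le N_\omega(k)}\big|\le C\Big(\frac{k^{n-1}}{j-N_\omega(k)}\Big)^2+\frac C{k^2}.$$

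Sum this over $j\le k^{n+1/2}$, and use Lemma 5 for the remaining $j$. ∎

This proves $N(k)=N_\omega(k)+O(k^{n-1})$. By Weyl's law, the numbers $F((k-k_j)/\bar\gamma)$ satisfy the same tail bound. So the first statement in (5) implies the second, and it remains to prove the first.

### 5.2 Channels near threshold

States with $\mathcal E=O(1)$ will be represented by functions of the time along a billiard orbit. We first list the properties of this representation and draw their consequences. The constructions follow in Secs. 5.3 and 5.4.

To an orbit $z$ we attach an $L^2$ space $\mathcal K$ of functions of $t$, and a space of smooth test functions that is a core for $i\partial_t$. We also attach linear maps $J_k$ from the test functions to the domain of $P$. We write $f_k\to a$ if $\limsup_k\|f_k-J_ka'\|\le\|a-a'\|$ for all test functions $a'$. We require the following for test functions $a$ and for $\varphi\in C^\infty(\bar\omega)$.

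* **(J1)** $\|J_ka\|\to\|a\|$. The complex conjugate of $J_ka$ is the image of $\bar a(-t)$ under the map attached to the reversed orbit.
* **(J2)** $\varphi J_ka\to\varphi(y(t))a$, $\;k^{-1}\nabla J_ka\to i\eta(t)a$, and $\;\mathcal EJ_ka\to i\dot a$.

A uniformly bounded family $A=(A_k)$ of operators on $L^2(\omega)$ has the *local limit* $A_z$ if, for almost every orbit, $f_k\to a$ implies $A_kf_k\to A_za$ and $A_k^*f_k\to A_z^*a$. It suffices to check this for a dense set of $a$, with one sequence $f_k$ for each.

As with strong operator convergence, local limits respect sums, products, uniformly bounded inverses and continuous functions of self-adjoint families. They also respect $\mathbf 1_{A>0}$ if $A_z$ is injective. By (J2) the resolvents of $\mathcal E$ converge locally to those of $i\partial_t$, and hence so do all bounded continuous functions.

Call a family $A$ *tight* if

$$\lim_{R\to\infty}\limsup_{k\to\infty}\big(\|A_k\mathbf 1_{|\mathcal E|>R}\|+\|A_k^*\mathbf 1_{|\mathcal E|>R}\|\big)=0 .$$

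Call $A_z$ *covariant* if moving $z$ along its orbit conjugates $A_z$ by the corresponding time translation. All local limits below are built from $\gamma(t)$ and $i\partial_t$, so they are covariant. The last requirement is as follows.

* **(J3)** There is a trace $\tau$ on covariant operators with this property: if $A\ge0$ is tight, has rank $O(k^{n-1})$ and has a covariant local limit, then $\nu^{-1}\operatorname{Tr}A_k\to\tau(A_z)$. If $\mathcal K$ is invariant under complex conjugation, so is $\tau$.

The limit of $L_\pm$ is expressed through the parabolic barrier. Let

$$\psi_e(Y)=D_{ie-1/2}\big(\sqrt2\exp(-i\pi/4)\,Y\big)\big/D_{ie-1/2}(0),$$

where $D$ is the parabolic cylinder function [26]. It solves $-\psi''-Y^2\psi=2e\psi$. On the ray $\arg Y=\arg\zeta$, the function $\exp(-iY^2/2)\psi_e(Y)$ and its derivatives in $Y$ and $e$ are polynomially bounded, locally uniformly in $e$. The known values at the origin and the reflection formula for $\Gamma$ give

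$$\lambda(e):=-\psi_e'(0)=2\exp(-i\pi/4)\frac{\Gamma(\frac34-\frac{ie}2)}{\Gamma(\frac14-\frac{ie}2)}=|\lambda(e)|\exp(-i\phi(e)),\qquad \phi(e)=\arctan\exp(\pi e).\tag{19}$$

Thus $\sin^2\phi=F$ and $\phi(-e)=\pi/2-\phi(e)$. The function $|\lambda|$ is even and comparable to $(1+|e|)^{1/2}$. Put

$$w(e)=|2e+i|^{1/4},\qquad \mathcal D=\gamma^{-1/2}\,i\partial_t\,\gamma^{-1/2},\qquad Z=|\lambda(\mathcal D)|^{1/2}\,\gamma^{1/4}\,w(i\partial_t)^{-1}.$$

The unitary substitution $a(t)=\gamma^{1/2}\tilde a(t')$, with $t'=\int_0^t\gamma$, turns $\mathcal D$ into $i\partial_{t'}$. Since $\gamma$ is Lipschitz and bounded above and below, this substitution and multiplication by $\gamma^{1/4}$ preserve $L^2$ and $H^1$. By interpolation they preserve $H^{1/4}$. So $Z$ is bounded with bounded inverse.

**Proposition 7.** *Both $L_+$ and $L_-$ have the local limit $Z^*\exp(-i\phi(\mathcal D))Z$.*

*Proof.* With $X=k^{1/2}s$, formulas (9) and (J2) lead to the operator

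$$\mathcal P=-\zeta^{-2}\partial_X^2+ib\,(2X\partial_X+1)-\zeta^2\kappa X^2-2i\partial_t .$$

We first solve $\mathcal Pu=0$ and then transplant the solutions to $\Omega_+$. Direct substitution, using (18), shows that

$$u(X,t)=\gamma^{1/4}\exp\big(\tfrac i2m_0\zeta^2X^2\big)\int\alpha(e)\exp(-iet')\,\psi_e(\gamma^{1/2}\zeta X)\,de$$

is a solution for every $\alpha\in C_c^\infty(\mathbb R)$. When $\mathcal D$ has discrete spectrum, take a finite sum over its eigenvalues instead of the integral. Since $m_0+\gamma=m_+\ge\epsilon$ and $\operatorname{Im}\zeta^2>0$, the function $u$ has Gaussian decay in $X$. Hence

$$\sum_{i+j\le2}\|X^i\partial_X^ju\|_{L^2(\mathbb R_+;H^1)}<\infty.\tag{20}$$

The boundary values $u(0)$ are dense in $H^{1/4}$, and

$$-\zeta^{-1}\partial_Xu(0)=\gamma^{1/4}\lambda(\mathcal D)\gamma^{1/4}u(0).\tag{21}$$

Approximate $u$ in the norm (20) by a finite sum $\tilde u$ of products of a function in $C_c^\infty[0,\infty)$ and a test function. Put $u_k(s)=k^{-1/4}J_k\tilde u(k^{1/2}s)$. Then $\operatorname{tr}u_k=w(\mathcal E)J_k\tilde u(0)\to w(i\partial_t)\tilde u(0)$.

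Write any $v\in\mathcal H$ in the collar as $k^{-1/4}\tilde v(k^{1/2}s)$. By (14),

$$\|\tilde v\|+\|\tilde v_X\|+\|Xk^{-1}\nabla_y\tilde v\|\le C\|v\|_{\mathcal H}.$$

Insert $u_k$ and $v$ in (9). The remainder contributes $O(k^{-1/2})\|v\|_{\mathcal H}$. To remove $y$ derivatives from $\tilde v$ we use the following fact. If $f_k\to a$ and $f_k'\to i\eta a$, then uniformly in $v_0\in H_0^1(\omega)$,

$$(f_k,k^{-1}\nabla v_0)+(f'_k,v_0)=o(1)\big(\|v_0\|+k^{-1}\|\nabla v_0\|\big).$$

To see this, replace $f_k$ by $J_ka'$ with a test function $a'$ close to $a$, integrate by parts, and use (J2).

After also integrating by parts in $X$, the interior terms combine to $\mathcal P\tilde u$. We obtain

$$|q_\zeta(u_k,v)-(g_k,\operatorname{tr}v)|\le\big(C\|\mathcal P\tilde u\|+o(1)\big)\|v\|_{\mathcal H},\qquad g_k=-\zeta^{-1}w(\mathcal E)^{-1}J_k\partial_X\tilde u(0).$$

Lemmas 2 and 3 now give $\|L_+\operatorname{tr}u_k-g_k\|\le C\|\mathcal P\tilde u\|+o(1)$. Let $\tilde u\to u$ and use (21). This proves the convergence of $L_+$.

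The adjoint is $L_+^*f=\overline{L_+\bar f}$. It converges by (J1) and the same result for the reversed orbit. Its limit is the adjoint of the limit, because inner products converge. Finally, (1) has the same $\beta(0,\cdot)$ on both sides of the waist, so $L_-$ has the same limit. ∎

We need one algebraic remark. Suppose $L=A-iB=Z^*e^{-i\Phi}Z$, with $Z$ invertible and $0\le\Phi<\pi$. Write the polar decomposition $(\sin\Phi)^{1/2}Z=UB^{1/2}$. Then

$$B^{1/2}L^{-1}B^{1/2}=U^*e^{i\Phi}\sin\Phi\;U,\qquad UU^*=\mathbf 1_{\Phi>0}.\tag{22}$$

By Proposition 7, $\mathcal T$ therefore has the local limit $U^*F(\mathcal D)U$, with $U$ unitary and covariant.

**Proposition 8.** *(a) For $\psi\in C_c(0,1)$, we have $\nu^{-1}\sum_j\psi(T_j)\to\tau\big(\psi(F(\mathcal D))\big)$.*

*(b) Suppose that $\mathcal K$ is invariant under complex conjugation and that $i\partial_t$ is injective. Then $\#\{j:T_j>\frac12\}=N_\omega(k)+o(\nu)$.*

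*Proof.* Let $\Pi=\mathbf 1_{\mathcal E\ge0}$. Write $A\simeq(\alpha,\alpha')$ if $A-\alpha\Pi-\alpha'(1-\Pi)$ is tight. Such families form a $C^*$-algebra in which the tight families are a closed ideal. Proposition 4 gives $L_\pm\simeq(-i,1)$, and hence $\mathcal T\simeq(1,0)$.

Let $A\simeq(\alpha,\alpha')$ be self-adjoint, and let $\psi$ be continuous and vanish near $\alpha$ and $\alpha'$. Then $\psi(A)$ is tight. It has rank $O(k^{n-1})$, because a tight family is the sum of one of arbitrarily small norm and one of rank $O(k^{n-1})$. So (J3) applies to $\psi(A)$ whenever $A$ has a covariant local limit. Taking $A=\mathcal T$ proves (a).

For (b), suppose in addition that $\alpha>0>\alpha'$ and that the local limit of $A$ is injective. Then $p=\mathbf 1_{A>0}$ has finite rank and a local limit $p_z$. Also $p\simeq(1,0)$: its difference from a continuous function of $A$ is dominated by some $\psi(A)$ as above.

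Let $p,p'$ be two such projections. The eigenvalues of $p-p'$ in $(-1,1)$ are symmetric about $0$, with multiplicity [24]. Choose $\psi$ odd, continuous and zero near $0$, with $\psi(1)=1$. Then

$$\nu^{-1}(\operatorname{rank}p-\operatorname{rank}p')=\nu^{-1}\operatorname{Tr}\psi(p-p')\to\tau\big(\psi(p_z-p'_z)\big).\tag{23}$$

We compare the two counts in (b) in three steps. Note that $\mathcal D$ is injective because $i\partial_t$ is.

*Step 1.* Let $\mathcal T^+$ be $\mathcal T$ with $L_-$ replaced by $L_+$. The two families have the same local limit. By (23), their numbers of eigenvalues above $\frac12$ differ by $o(\nu)$.

*Step 2.* Put $H_k=-\operatorname{Im}(\zeta^{-1}L_+)\ge c$. Then $L_+=H_k^{1/2}\zeta(Y_k-i)H_k^{1/2}$ with $Y_k$ self-adjoint. The middle factor is normal, so $L_+=Z_k^*e^{-i\Phi_k}Z_k$ with $Z_k$ invertible. Since $B_+\ge0$, we have $0\le\Phi_k<\pi$.

By (22), the eigenvalues of $\mathcal T^+$ above $\frac12$ correspond to the spectrum of $\Phi_k$ in $(\pi/4,3\pi/4)$. By Sylvester's law of inertia, their number is

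$$\operatorname{rank}\mathbf 1_{B_+-A_+>0}-\operatorname{rank}\mathbf 1_{A_++B_+\le0}.$$

Now $A_++B_+\simeq(1,1)$, and its local limit is $Z^*(\cos\phi+\sin\phi)(\mathcal D)Z\ge c$. So the second rank is $o(\nu)$ by (J3).

*Step 3.* Apply (23) to $p=\mathbf 1_{B_+-A_+>0}$ and $p'=\Pi$, which has rank $N_\omega(k)$. Here $B_+-A_+\simeq(1,-1)$, with the injective local limit $Z^*(\sin\phi-\cos\phi)(\mathcal D)Z$. Complex conjugation reverses the signs of $i\partial_t$ and $\mathcal D$, and it fixes $Z$. By (19) it reverses the sign of this limit. It therefore sends $p_z$ to $1-p_z$ and $p_z'$ to $1-p_z'$. As $\psi$ is odd, the right side of (23) vanishes. ∎

### 5.3 The 2D system

Let $\omega=(0,\ell)$, so that $k_j=j\pi/\ell$. There is a single orbit, of period $2\ell$, with $y(t)=|t|$ for $|t|\le\ell$. Take any sequence $k\to\infty$, and choose $l$ with $k\in[k_l,k_{l+1}]$. After passing to a subsequence, $k-k_l\to e_0$.

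Let $\mathcal K$ consist of the functions with $a(t+2\ell)=\exp(-2i\ell e_0)a(t)$, normed over one period. The test functions are the smooth ones. With $k'=k_l+e_0$, put

$$J_ka(y)=-i\big(e^{ik'y}a(y)-e^{-ik'y}a(-y)\big).$$

This function vanishes at $0$ and $\ell$. Differentiation and the Riemann–Lebesgue lemma give (J1) and (J2). The map $J_k$ sends the normalized eigenfunction of $i\partial_t$ with eigenvalue $e_0-m\pi/\ell$ to the normalized eigenfunction of $P$ with index $l+m$. Tightness and bounded rank then give (J3), with $\tau=\nu^{-1}\operatorname{Tr}$.

Over one period, $t'$ increases by $2\ell\bar\gamma$. So $\mathcal D$ has the simple eigenvalues

$$\frac{e_0-m\pi/\ell}{\bar\gamma}=\lim\frac{k-k_{l+m}}{\bar\gamma},\qquad m\in\mathbb Z .$$

By Proposition 8(a), on compact subsets of $(0,1)$ the $T_j(k)$ agree with the numbers $F((k-k_j)/\bar\gamma)$ up to $o(1)$, with multiplicity. This holds uniformly in $k$, since the sequence was arbitrary.

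It remains to match the labels. Put $\vartheta(k)=F\big((k-k_l-\pi/2\ell)/\bar\gamma\big)$. For large $l$, no $T_j(k)$ equals $\vartheta(k)$ on $[k_l,k_{l+1}]$. By continuity in $k$, the number of $T_j(k)$ above $\vartheta(k)$ is constant on this interval.

At the midpoint, $\vartheta=\frac12$ and $\mathcal K$ is the space of antiperiodic functions. Proposition 8(b) applies there and shows that this number is $l$ for large $l$. Together with the monotonicity of $T_j$ in $j$, this proves (5) for $n=1$. ∎

### 5.4 The 3D system and higher dimensions

Assume (NP). Let $\mathcal K=L^2(\mathbb R)$, with test functions $C_c^\infty(\mathbb R)$. Let $z=(y_0,\eta_0)$ have a nonperiodic orbit with transversal reflections. For $r\in\mathbb R$ take the coherent state

$$g(y)=(k/\pi)^{n/4}\exp\big(i(k+rk^{1/2})\,\eta_0\cdot(y-y_0)-k|y-y_0|^2/2\big).$$

We cut it off smoothly inside $\omega$, which changes it by an exponentially small amount. Define

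$$J_ka=c_k\,\hat a(\mathcal E)g,\qquad \hat a(e)=\int a(t)\exp(ite)\,dt,\qquad c_k^{-2}=2(\pi/k)^{1/2}\exp(-r^2).$$

Local limits are understood to hold for every fixed $r$.

The operator $\exp(it\mathcal E)$ is, up to a phase, the Schrödinger propagator with Planck constant $1/k$. We use the standard propagation of Gaussian packets through transversal reflections [23]. Locally uniformly in $t$, and up to $O(k^{-\infty})$, it says the following:

* In the interior of $\omega$, $\exp(it\mathcal E)g$ is microlocalized at $(y(t),\eta(t))$.
* Away from reflection times, it vanishes near $\partial\omega$.
* For small $t$, it equals the freely propagated packet.

*Proof of (J1).* The orbit is not periodic, so $\langle\exp(it\mathcal E)g,g\rangle=O(k^{-\infty})$ on compact sets of $t\ne0$. For small $t=k^{-1/2}\sigma$, the free Gaussian integral is bounded by $C\exp(-c\sigma^2)$ and tends to $\exp(-ir\sigma-\sigma^2/4)$. The integral of this limit is $2\sqrt\pi\exp(-r^2)$. Hence $c_k^2\langle\exp(it\mathcal E)g,g\rangle$ is an approximate identity on bounded intervals, and $\|J_ka\|\to\|a\|$. The statement on conjugation follows from the definition.

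*Proof of (J2).* The identity $\mathcal EJ_ka=J_k(i\dot a)$ is exact. It implies $\|k^{-1}\nabla J_ka\|\to\|a\|$. We may therefore discard a part of $a$ of small norm, and assume that $a$ vanishes near the reflection times.

Write $a=\sum a_i$, using a fine partition of unity in which only neighbours overlap. Each $J_ka_i$ is microlocalized on a short arc of the orbit. There $\varphi$ and $k^{-1}\nabla$ act as constants, up to an error bounded by the oscillation of their symbols times $\|a_i\|$, plus $o(1)$. Errors belonging to disjoint arcs are asymptotically orthogonal. Refining the partition gives (J2).

*Proof of (J3).* For covariant $A_z\ge0$, define the trace per unit length (cf. [27])

$$\tau(A_z)=2\pi\int\operatorname{Tr}\big(\mathbf 1_{[0,1]}A_z\mathbf 1_{[0,1]}\big)\,d\mu(z).$$

For covariant $K_z$ we have $\tau(K_z^*K_z)=2\pi\sum_m\int\|\mathbf 1_{[m,m+1]}K_z\mathbf 1_{[0,1]}\|_{HS}^2\,d\mu$. This equals $\tau(K_zK_z^*)$ by the invariance of $\mu$. So $\tau$ is a trace, and it is invariant under complex conjugation.

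Let $0\le A\le1$ have a covariant local limit, and let $a$ be a test function. Insert the coherent state resolution of the identity, keep only the centres $y_0\in\omega$, and apply Fatou's lemma:

$$\liminf_k\nu^{-1}\operatorname{Tr}\big(\hat a(\mathcal E)^*A_k\hat a(\mathcal E)\big)\ge\iint2\sqrt\pi\exp(-r^2)\langle A_za,a\rangle\,dr\,d\mu=2\pi\int\langle A_za,a\rangle\,d\mu .$$

The same holds for $1-A$. By (4), for each fixed $e$,

$$N_\omega(k+e)-N_\omega(k)=e\nu+o(\nu).\tag{24}$$

Hence $\nu^{-1}\operatorname{Tr}|\hat a(\mathcal E)|^2\to\int|\hat a|^2=2\pi\|a\|^2$. This is the sum of the two lower bounds, so each of them is a limit. By covariance, the limit for $A$ equals $\tau\big(A_z^{1/2}|\hat a(i\partial_t)|^2A_z^{1/2}\big)$.

Now let $a\ge0$ have integral $1$, replace it by $Ra(Rt)$, and let $R\to\infty$. The last trace tends to $\tau(A_z)$. If $A$ is tight and has rank $O(k^{n-1})$, then

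$$\nu^{-1}\big|\operatorname{Tr}A_k\big(1-|\hat a(\mathcal E/R)|^2\big)\big|\le C\big\|A_k\big(1-|\hat a(\mathcal E/R)|^2\big)\big\| ,$$

and the upper limit of the right side in $k$ tends to zero as $R\to\infty$. This proves (J3).

*Proof of the Theorem for $n\ge2$.* For smooth $\psi$, the kernel of $\psi(F(\mathcal D))$ on the diagonal is $\frac{\gamma(t)}{2\pi}\int\psi(F(e))\,de$. So

$$\tau\big(\psi(F(\mathcal D))\big)=\bar\gamma\int\psi(F(e))\,de .$$

Proposition 8 and (24) give, for every $e\in\mathbb R$,

$$\#\{j:T_j>F(e)\}=N_\omega(k)-e\bar\gamma\nu+o(\nu)=N_\omega(k-e\bar\gamma)+o(\nu).$$

Fix $\epsilon>0$. By (24), for large $k$ this number lies between $N_\omega(k-(e+\epsilon)\bar\gamma)$ and $N_\omega(k-(e-\epsilon)\bar\gamma)$. Thus $(k-k_j)/\bar\gamma\ge e+\epsilon$ implies $T_j>F(e)$, and $(k-k_j)/\bar\gamma<e-\epsilon$ implies $T_j\le F(e)$. Apply this to finitely many $e$ whose images under $F$ are $\epsilon$-dense in $[0,1]$. This proves the first statement in (5), and the second follows from Sec. 5.1. ∎

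*Proof of the Corollary.* The counting formula follows from the last display, since $dT=2\pi T(1-T)\,de$ for $T=F(e)$. In both sums, (5) allows us to replace $T_j$ by $F((k-k_j)/\bar\gamma)$. By (24) and dominated convergence,

$$\sum_jF\Big(\frac{k-k_j}{\bar\gamma}\Big)=\int N_\omega(k-\bar\gamma e)F'(e)\,de=N_\omega(k)+o(\nu),$$

because $F'$ is even. Similarly, $F(1-F)=F'/2\pi$ gives the shot noise. ∎

## 6 Conclusions and Outlook

For hyperboloids, Hales and Waalkens found that the cumulative reaction probability approximately counts the states of the transition state billiard. We have proved this without separability, in every dimension. Under (NP) the count is correct including the perimeter term, because tunnelling through closed channels and reflection in open channels cancel at that order. The partially open channels are governed by one classical number, the mean transverse Lyapunov exponent, whether the transition state is integrable, mixed or chaotic. That number can be read off from the shot noise.

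Three questions remain open. First, condition (1) makes the wall orthogonal to a plane along the waist. If a deformation destroys this property, the transition state need not be a billiard in a cross-section, and a substitute for the $k_j$ is needed. Second, our argument gives no rate in (5), so it says nothing about the constant term in the 3D Weyl formula of [1]. Third, we have not treated resonances. For analytic walls the scaled form of Sec. 3 is a natural starting point for studying them.
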